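\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.8cm]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\SPol}{\prescript{S}{}{Pol}}
\DeclareMathOperator{\SInv}{\prescript{S}{}{Inv}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}
\newcommand{\SSg}[1]{\prescript{S}{}{\langle #1\rangle}}
\newcommand{\SRg}[1]{\prescript{S}{}{[#1]}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\N}{\mathbb{N}}
\let\rho=\varrho

\title{The closed sets of the Galois connection $\SPol$--$\SInv$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

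\begin{document}
\maketitle

\begin{abstract}
  An \emph{$S$-operation} on a set $A$ is an operation whose arguments
  are labelled by elements of a monoid $S$. Jipsen, Lehtonen and
  P\"oschel proved that, for finite $A$ and $S$, the closed sets of the
  Galois connection $\SPol$--$\SInv$ are the \emph{$S$-preclones} and
  the \emph{$S$-relational clones}. We give a short proof of this
  theorem which assumes only the definitions. On the relational side,
  one explicit formula reproduces the component of an invariant
  $S$-relation at the unit of $S$, and one identity then recovers the
  whole $S$-relation. This also gives a normal form for the members of
  a generated $S$-relational clone.
\end{abstract}

\section{Introduction}

Clone theory goes back to Post's description of the clones on a
two-element set \cite{Pos41}. Its basic tool on larger finite sets is
the theorem of Geiger \cite{Gei68} and of Bodnarchuk, Kaluzhnin, Kotov
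and Romov \cite{BKKR69}, by which clones and relational clones
determine each other. Some natural families of operations lie outside
this theory. For example, operations on a poset that are monotone or
antitone in each argument can be substituted into one another, but
identifying a monotone argument with an antitone one may lead out of
the family. Jipsen, Lehtonen and P\"oschel \cite{JLP24} treat such
families by labelling the arguments with elements of a monoid $S$ with
unit $e$. Their main result \cite[Theorems 4.1 and 4.6]{JLP24} says
that, for a finite base set and finite $S$,
\[
  \SSg{F}=\SPol\SInv F \qquad\text{and}\qquad \SRg{Q}=\SInv\SPol Q
\]
for all sets $F$ of $S$-operations and $Q$ of $S$-relations. It
underlies their classification of the maximal Boolean $\pm$-preclones
\cite{JLP26}.

In this note we give a simpler proof of both equalities. The second is
the harder one. The proof in \cite[3.11--3.15, 4.2--4.6]{JLP24}, the
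only earlier one known to us, compares two closures of a generic
$S$-relation $\chi^{\lambda}$: the least invariant $S$-relation
containing it, and the least member of $\SRg{Q}$ containing it. The
first closure is described by an iteration and shown to commute with
projections. The two are then proved equal at $e$ by contradiction,
and at the other elements of $S$ by means of an auxiliary signum
$\widehat{\lambda}$ and a matching of the rows of $\chi^{\lambda}$ with
rows of $\chi^{\widehat{\lambda}}$.

We need neither closure operator. We prove only that every invariant
$S$-relation $\rho$ is contained in a member of $\SRg{Q}$ with the same
component at $e$, and such a member can be written down directly. The
index translates of $\rho$ are invariant too, so the same statement
applies to them, and the identity \eqref{eq:glue} below assembles
$\rho$ from the results.

Several ingredients are borrowed. Treating value tables of operations
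as the tuples of a relation is the classical method
\cite{Gei68,BKKR69,PK79}. The $S$-relation $\Pi$ in
Lemma~\ref{lem:unit} is a signed form of the indicator problem of
Jeavons, Cohen and Gyssens \cite{JCG99}, and the proof of that lemma
follows the usual proof for $S=\{e\}$ (see
\cite[Section~6.2]{Bod26}). Index translations and self-intersections
are already used in \cite{JLP24} to pass between components, and an
intersection of the shape \eqref{eq:glue} occurs there in the special
case of $S$-diagonals \cite[Lemma~2.15]{JLP24}. For the first equality
we use the same invariant $S$-relation as \cite{JLP24}; we merely take
the description in \cite[Proposition~3.13(ii)]{JLP24} as its
definition, which removes two inductions. No result of these works,
not even the case $S=\{e\}$, is assumed below.

Section~\ref{sec:def} recalls the definitions and derives the routine
closure properties that we need. Section~\ref{sec:galois} introduces
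the Galois connection and gives the two easy inclusions. The converse
inclusions are proved in Section~\ref{sec:main}
(Theorems~\ref{thm:I} and~\ref{thm:II}). In Section~\ref{sec:end} we
note the resulting normal form and explain what happens for infinite
monoids.

\section{$S$-preclones and $S$-relational clones}\label{sec:def}

Throughout, $A$ is a finite nonempty set and, except in
Section~\ref{sec:end}, $S$ is a finite monoid with unit $e$. All
arities are positive. Definitions \ref{def:preclone},
\ref{def:relclone} and~\ref{def:pres} are those of \cite{JLP24}.

\begin{definition}[$S$-preclones]\label{def:preclone}
  An \emph{$S$-operation} is an operation $f\colon A^{n}\to A$ together
  with a tuple $\sgn(f)\in S^{n}$, its \emph{signum}. We write
  $h^{\lambda}$ for the operation $h$ with signum $\lambda$. For
  $\sgn(f)=(s_{1},\dots,s_{n})$, $\sgn(g)=(t_{1},\dots,t_{k})$ and
  $s\in S$, five new $S$-operations are given by the following table.
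  \[
    \begin{array}{l|l|l}
      & \text{value at }(x_{1},x_{2},\dots) & \text{signum}\\ \hline
      \zeta f & f(x_{2},\dots,x_{n},x_{1}) & (s_{n},s_{1},\dots,s_{n-1})\\
      \tau f & f(x_{2},x_{1},x_{3},\dots,x_{n}) & (s_{2},s_{1},s_{3},\dots,s_{n})\\
      \nabla^{s}f & f(x_{2},\dots,x_{n+1}) & (s,s_{1},\dots,s_{n})\\
      \Delta f & f(x_{1},x_{1},x_{2},\dots,x_{n-1}) & (s_{1},s_{3},\dots,s_{n})\\
      f\circ g & f(g(x_{1},\dots,x_{k}),x_{k+1},\dots,x_{k+n-1})
               & (t_{1}s_{1},\dots,t_{k}s_{1},s_{2},\dots,s_{n})
    \end{array}
  \]
  The exceptions are that $\zeta f=\tau f=\Delta f=f$ if $n=1$, and
  $\Delta f=f$ if $s_{1}\neq s_{2}$. An \emph{$S$-preclone} is a set of
  $S$-operations that is closed under these constructions and contains
  the identity map $\id$ with signum $(e)$. The least $S$-preclone
  containing $F$ is written $\SSg{F}$.
\end{definition}

\begin{notation}
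  Let $\lambda=(s_{1},\dots,s_{n})\in S^{n}$, and let
  $p_{1},\dots,p_{n}\colon A^{n}\to A$ be the projections. For $s\in S$
  and a list $I=(i_{1},\dots,i_{k})$ of elements of $\{1,\dots,n\}$,
  repetitions allowed, put
  \[
    \lambda s:=(s_{1}s,\dots,s_{n}s),\qquad
    \lambda_{I}:=(s_{i_{1}},\dots,s_{i_{k}}),\qquad
    p_{I}:=(p_{i_{1}},\dots,p_{i_{k}}).
  \]
  Thus $f(p_{I})$ is the operation
  $(x_{1},\dots,x_{n})\mapsto f(x_{i_{1}},\dots,x_{i_{k}})$. If
  $\sgn(f)=\lambda_{I}$, we call $f(p_{I})^{\lambda}$ a \emph{minor}
  of $f$.
\end{notation}

\begin{lemma}\label{lem:op}
  Let $C$ be an $S$-preclone, and let $f\in C$ have signum
  $(t_{1},\dots,t_{k})$.
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item Every minor of $f$ belongs to $C$.
  \item If $f_{1},\dots,f_{k}\in C$, then $C$ contains the operation
    $f(f_{1}(\mathbf{x}_{1}),\dots,f_{k}(\mathbf{x}_{k}))$, where the
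    $\mathbf{x}_{j}$ are disjoint lists of variables, with the
    concatenated signum $(\sgn(f_{1})t_{1},\dots,\sgn(f_{k})t_{k})$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  With $\zeta$ and $\tau$ we can permute the arguments at will, each
  keeping its signum. So $\nabla^{s}$, $\Delta$ and $\circ$ can be used
  at any positions. To obtain $f(p_{I})^{\lambda}$, identify those
  arguments of $f$ at which $I$ has the same entry (they have the same
  signum), add a fictitious argument of signum $s_{i}$ for each $i$
  missing from $I$, and permute. For (b), substitute
  $f_{1},\dots,f_{k}$ one after the other.
\end{proof}

\begin{definition}[$S$-relational clones]\label{def:relclone}
  An $m$-ary \emph{$S$-relation} is a family $\rho=(\rho_{s})_{s\in S}$
  of subsets of $A^{m}$. Tuples are viewed as columns, and their
  positions are called \emph{rows}. Inclusion is meant componentwise.
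  We call $\rho$ \emph{full} if all $\rho_{s}$ equal $A^{m}$, and
  \emph{empty} if all $\rho_{s}$ are empty. An \emph{$S$-relational
    clone} is a set of $S$-relations that contains $\delta^{S}$, the
  family in which every component is the equality relation on $A$, and
  is closed under the following operations.
  \begin{enumerate}[label=\textup{(\arabic*)}]
  \item The componentwise operations $\zeta$ (shift the rows
    cyclically), $\tau$ (exchange the first two rows), $\pr$ (delete
    the first row), $\times$ (Cartesian product) and $\wedge$
    (intersection). The first three leave unary $S$-relations
    unchanged. If $\rho$ and $\rho'$ have different arities, then
    $\rho\wedge\rho'$ is the empty $S$-relation of the arity of $\rho$.
  \item For each $v\in S$, the \emph{index translation} $\mu_{v}$ and
    the \emph{self-intersection} $\sqcap^{v}$:
    \[
      (\mu_{v}\rho)_{s}:=\rho_{sv},\qquad
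      (\sqcap^{v}\rho)_{s}:=\bigcap\{\,\rho_{u}\mid u\in S,\ uv=s\,\},
    \]
    where an intersection of no sets is $A^{m}$.
  \end{enumerate}
  The least $S$-relational clone containing $Q$ is written $\SRg{Q}$.
\end{definition}

A \emph{row selection} is a map $\pi\colon A^{m}\to A^{k}$ of the form
$a\mapsto(a_{z_{1}},\dots,a_{z_{k}})$, where the indices $z_{j}$ need
not be distinct. Images and preimages of $S$-relations under $\pi$ are
taken componentwise.

\begin{lemma}\label{lem:rel}
  Every $S$-relational clone $K$
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item contains the full and the empty $S$-relation of each arity,
  \item is closed under images and preimages under row selections,
  \item is closed under arbitrary intersections of $S$-relations of a
    fixed arity.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) The full $S$-relations are the powers of $\pr\delta^{S}$.
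  Intersecting two of different arities gives the empty ones.

  (b) With $\zeta$ and $\tau$ we can permute rows at will. Hence we can
  delete any proper subset of the rows. We can also require two given
  rows to be equal, by intersecting with a row permutation of
  $\delta^{S}\times\pr\delta^{S}\times\dots\times\pr\delta^{S}$. Let
  $\pi$ be as above, and let $\rho,\theta\in K$ have arities $m$ and
  $k$. Requiring rows $z_{j}$ and $m+j$ of $\rho\times\theta$ to be
  equal for all $j$ gives a member of $K$ with components
  $\{\,(a,\pi(a))\mid a\in\rho_{s},\ \pi(a)\in\theta_{s}\,\}$. For
  $\pi(\rho)$, take $\theta$ full and delete the first $m$ rows. For
  $\pi^{-1}(\theta)$, take $\rho$ full and delete the last $k$ rows.

  (c) There are only finitely many $S$-relations of each arity, and the
  intersection of the empty family is full.
\end{proof}

\section{The Galois connection $\SPol$--$\SInv$}\label{sec:galois}

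Let $M=(r_{1},\dots,r_{n})$ be a matrix over $A$ with columns
$r_{i}\in A^{m}$. For an $n$-ary operation $f$, we denote by
$f(M)=f(r_{1},\dots,r_{n})\in A^{m}$ the result of applying $f$ to each
row. For an $m$-ary $S$-relation $\rho$ and
$\lambda=(s_{1},\dots,s_{n})$, let $\rho[\lambda]$ be the set of all
such matrices with $r_{i}\in\rho_{s_{i}}$ for every $i$.

\begin{definition}[$S$-preservation]\label{def:pres}
  An $S$-operation $f$ of signum $\lambda$ \emph{preserves} $\rho$ if
  \[
    f(M)\in\rho_{s}\qquad\text{for all } s\in S \text{ and } M\in\rho[\lambda s].
  \]
  We write $\SPol Q$ for the set of $S$-operations that preserve every
  member of $Q$, and $\SInv F$ for the set of $S$-relations preserved
  by every member of $F$.
\end{definition}

The next lemma is the routine part of the theory (cf.\
\cite[Lemma~3.9]{JLP24}).

\begin{lemma}\label{lem:sound}
  $\SPol Q$ is an $S$-preclone and $\SInv F$ is an $S$-relational
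  clone. In particular, $\SSg{F}\subseteq\SPol\SInv F$ and
  $\SRg{Q}\subseteq\SInv\SPol Q$.
\end{lemma}

\begin{proof}
  Clearly $\id$ preserves every $\rho$. Let $f$ and $g$ preserve
  $\rho$, with signa as in Definition~\ref{def:preclone}, and let
  $s\in S$. A minor $f(p_{I})^{\lambda}$ maps $M\in\rho[\lambda s]$ to
  $f(M')$, where $M'\in\rho[\lambda_{I}s]$ is formed from the columns
  of $M$ listed in $I$. So minors of $f$ preserve $\rho$, and this
  covers $\zeta$, $\tau$, $\nabla$ and $\Delta$. Moreover, $g$ maps
  columns from $\rho_{t_{1}s_{1}s},\dots,\rho_{t_{k}s_{1}s}$ into
  $\rho_{s_{1}s}$, and $f$ maps columns from
  $\rho_{s_{1}s},\dots,\rho_{s_{n}s}$ into $\rho_{s}$. So $f\circ g$
  preserves $\rho$.

  Now let $f$, of signum $\lambda=(s_{1},\dots,s_{n})$, preserve $\rho$
  and $\rho'$. Since $f$ acts row by row, it preserves $\delta^{S}$,
  $\zeta\rho$, $\tau\rho$, $\rho\times\rho'$, $\rho\wedge\rho'$ and
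  $\pr\rho$ (for the last, restore the deleted entry of each column
  before applying $f$). It preserves $\mu_{v}\rho$ because
  $(\mu_{v}\rho)[\lambda s]=\rho[\lambda sv]$. Finally, let
  $M\in(\sqcap^{v}\rho)[\lambda s]$. Whenever $uv=s$, we have
  $(s_{i}u)v=s_{i}s$ for all $i$, so $M\in\rho[\lambda u]$ and
  $f(M)\in\rho_{u}$. Hence $f(M)\in(\sqcap^{v}\rho)_{s}$.
\end{proof}

\section{The Galois closures}\label{sec:main}

We fix an enumeration of $A^{n}$ and identify each operation
$h\colon A^{n}\to A$ with its table of values, a column with $|A|^{n}$
rows. A family of sets of $n$-ary operations, indexed by $S$, is then
an $S$-relation. Applying $f$ row by row to $h_{1},\dots,h_{k}$ gives
the composite operation $f(h_{1},\dots,h_{k})$.

\begin{theorem}\label{thm:I}
  $\SSg{F}=\SPol\SInv F$ for every set $F$ of $S$-operations on $A$.
\end{theorem}

\begin{proof}
  Let $g\in\SPol\SInv F$ have signum $\lambda=(s_{1},\dots,s_{n})$. By
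  Lemma~\ref{lem:sound} it suffices to show $g\in\SSg{F}$. Define an
  $S$-relation $\Gamma$ by
  \[
    \Gamma_{s}:=\{\,f(p_{I})\mid f\in\SSg{F},\ I\text{ a list with }
    \sgn(f)s=\lambda_{I}\,\}.
  \]
  Every $f\in F$ preserves $\Gamma$. Indeed, let
  $\sgn(f)=(t_{1},\dots,t_{k})$ and $h_{j}\in\Gamma_{t_{j}s}$, say
  $h_{j}=f_{j}(p_{I_{j}})$ with $f_{j}\in\SSg{F}$ and
  $\sgn(f_{j})t_{j}s=\lambda_{I_{j}}$. Let $f'\in\SSg{F}$ be the
  composite from Lemma~\ref{lem:op}(b), and let $I$ be the
  concatenation of $I_{1},\dots,I_{k}$. Then
  $\sgn(f')s=\lambda_{I}$, so
  $f(h_{1},\dots,h_{k})=f'(p_{I})\in\Gamma_{s}$.

  Hence $g$ preserves $\Gamma$. Since
  $p_{i}=\id(p_{i})\in\Gamma_{s_{i}}$, we get
  $g(p_{1},\dots,p_{n})\in\Gamma_{e}$. This says that $g$ is a minor of
  a member of $\SSg{F}$, so $g\in\SSg{F}$ by Lemma~\ref{lem:op}(a).
\end{proof}

For the relational side, let $M$ be a matrix with rows
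$z_{1},\dots,z_{m}\in A^{n}$. The map
\[
  \pi_{M}\colon h\mapsto h(M)=(h(z_{1}),\dots,h(z_{m}))
\]
picks $m$ entries from the table of $h$, so it is a row selection. It
sends $p_{i}$ to the $i$-th column of $M$.

\begin{lemma}\label{lem:unit}
  For each $\rho\in\SInv\SPol Q$ there is $\sigma\in\SRg{Q}$ with
  $\rho\subseteq\sigma$ and $\sigma_{e}=\rho_{e}$.
\end{lemma}

\begin{proof}
  If $\rho$ is empty, take $\sigma=\rho$ (Lemma~\ref{lem:rel}(a)).
  Otherwise list all pairs $(s,r)$ with $r\in\rho_{s}$ as
  $(s_{1},r_{1}),\dots,(s_{n},r_{n})$, and put
  $\lambda:=(s_{1},\dots,s_{n})$ and $R:=(r_{1},\dots,r_{n})$. By
  Lemma~\ref{lem:rel}, the $S$-relations
  \begin{equation}\label{eq:Pi}
    \Pi:=\bigwedge\{\,\pi_{M}^{-1}(\mu_{t}\theta)\mid
    \theta\in Q,\ t\in S,\ M\in\theta[\lambda t]\,\}
    \quad\text{and}\quad \sigma:=\pi_{R}(\Pi)
  \end{equation}
  belong to $\SRg{Q}$. Written out, $h\in\Pi_{s}$ means that
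  \[
    h(M)\in\theta_{st}\qquad\text{for all }\theta\in Q,\ t\in S,\
    M\in\theta[\lambda t].
  \]
  The $i$-th column of such an $M$ lies in $\theta_{s_{i}t}$, so
  $p_{i}\in\Pi_{s_{i}}$. Hence $r_{i}=p_{i}(R)\in\sigma_{s_{i}}$ for all
  $i$, that is, $\rho\subseteq\sigma$. For $s=e$ the displayed
  condition says that $h^{\lambda}\in\SPol Q$. Such an $h^{\lambda}$
  preserves $\rho$, and $R\in\rho[\lambda]$, so $h(R)\in\rho_{e}$. Thus
  $\sigma_{e}\subseteq\rho_{e}$.
\end{proof}

\begin{theorem}\label{thm:II}
  $\SRg{Q}=\SInv\SPol Q$ for every set $Q$ of $S$-relations on $A$.
\end{theorem}

\begin{proof}
  Let $\rho\in\SInv\SPol Q$. By Lemma~\ref{lem:sound} it suffices to
  show $\rho\in\SRg{Q}$, and by the same lemma
  $\mu_{v}\rho\in\SInv\SPol Q$ for each $v\in S$. So
  Lemma~\ref{lem:unit} gives $\sigma^{v}\in\SRg{Q}$ with
  $\rho_{uv}\subseteq\sigma^{v}_{u}$ for all $u\in S$ and
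  $\sigma^{v}_{e}=\rho_{v}$. Then
  \begin{equation}\label{eq:glue}
    \rho=\bigwedge_{v\in S}\sqcap^{v}\sigma^{v}.
  \end{equation}
  Indeed, the component at $s$ of the right-hand side is the
  intersection of the sets $\sigma^{v}_{u}$ over all pairs $(u,v)$ with
  $uv=s$. Each of these sets contains $\rho_{s}$, and one of them,
  $\sigma^{s}_{e}$, equals $\rho_{s}$. Hence $\rho\in\SRg{Q}$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

Formulas \eqref{eq:Pi} and \eqref{eq:glue} give a normal form. Every
member of $\SRg{Q}$ is an intersection of $|S|$ self-intersections
$\sqcap^{v}\sigma^{v}$, where each $\sigma^{v}$ is obtained from
$\delta^{S}$ and index translates of members of $Q$ by componentwise
operations alone. So index translations are needed only at the start
of a construction, and self-intersections only in one layer at the
end.

The theorems in \cite{JLP24} are stated for an arbitrary monoid, under
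the standing assumption that $A$ and $S$ are finite. Our proof of
Theorem~\ref{thm:I} does not use the finiteness of $S$, so that theorem
holds for every monoid. In Theorem~\ref{thm:II} the assumption cannot
be dropped.

\begin{example}
  Let $S=\N\cup\{e\}$, with $xy:=y$ for $x,y\in\N$. For $L\subseteq\N$,
  put $\rho_{s}:=\emptyset$ if $s\in L$ and $\rho_{s}:=A$ otherwise.
  Every $S$-operation preserves $\rho$, because $ts=s$ for all $t\in S$
  and $s\in L$. So $\SInv\SPol\emptyset$ is uncountable, whereas
  $\SRg{\emptyset}$ is countable.
\end{example}

The proof of Theorem~\ref{thm:II} does show which closure conditions
have to be added.

\begin{proposition}
  Let $A$ be finite and nonempty, and let $S$ be any monoid. Then
  $\SInv\SPol Q$ is the least $S$-relational clone that contains $Q$
  and is closed under arbitrary intersections and directed unions of
  $S$-relations of a fixed arity.
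\end{proposition}

\begin{proof}
  The set $\SInv\SPol Q$ has these properties, by
  Lemma~\ref{lem:sound} and because operations are finitary. Let $K$ be
  any $S$-relational clone that has them, and let
  $\rho\in\SInv\SPol Q$. For a finite set $X$ of pairs $(s,r)$ with
  $r\in\rho_{s}$, let $\sigma^{X}$ be the least member of $K$ with
  $r\in\sigma^{X}_{s}$ for all $(s,r)\in X$. The construction in
  Lemma~\ref{lem:unit}, applied to a list of $X$, stays within $K$ and
  shows $\sigma^{X}_{e}\subseteq\rho_{e}$. The directed union $\sigma$
  of all $\sigma^{X}$ therefore belongs to $K$ and satisfies
  $\rho\subseteq\sigma$ and $\sigma_{e}=\rho_{e}$. So
  Lemma~\ref{lem:unit} holds with $K$ in place of $\SRg{Q}$, and
  \eqref{eq:glue} gives $\rho\in K$.
\end{proof}

The unit of $S$ is essential in \eqref{eq:glue}. Our argument therefore
leaves open the question of \cite[Section~6]{JLP24} about extending the
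theory to semigroups.

\end{document}
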